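\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\backslash}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\begin{document}

\title[Pontryagin classes and imaginary roots]{Pontryagin classes of locally symmetric manifolds and imaginary roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tshishiku classified the closed locally symmetric manifolds of noncompact type whose rational Pontryagin classes all vanish, by computing with one simple Lie group at a time. We give a short proof of the classification, in which these computations are replaced by a single argument with one reflection in the Weyl group.
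\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The rational Pontryagin classes $p_i(M)\in H^{4i}(M;\mathbb Q)$ restrict the geometric structures that a manifold $M$ can carry. For instance, they vanish if $M$ has a real projective structure; see \cite{rss} for a recent application.

This note concerns the closed manifolds $M=\Gamma\bs G/K$. Here $G$ is a semisimple Lie group with finite center and no compact factors, $K$ is maximal compact, and $\Gamma$ is a cocompact lattice, always assumed to be torsion-free.

\begin{qu}\label{q:main}
Which of these manifolds have total rational Pontryagin class equal to $1$?
\end{qu}

Borel and Hirzebruch \cite{bh} expressed the characteristic classes of a compact homogeneous space in terms of roots. Applied to the compact dual of $G/K$, their method reduces Question \ref{q:main} to deciding whether certain polynomials lie in an ideal. They worked out several examples, and Takeuchi \cite{takeuchi} worked out more. The related problem of which compact homogeneous spaces are stably parallelizable was studied by Singhof and Wemmer \cite{sw}.

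The complete answer to Question \ref{q:main} is due to Tshishiku \cite{tshishiku}. He arrives at the same algebraic problem through the action of $\Gamma$ on the visual boundary of $G/K$. He then solves it separately for seven classical families and twelve exceptional real forms, using the weights of each isotropy representation, explicit Weyl group invariants, and the restrictions of these invariants to $K$. Our objective is to prove his theorem without any of these data.

\vspace{.1in}
\noindent{\bf Main results.} We prove the following two statements, both of which are from \cite{tshishiku}.

\begin{thm}[Tshishiku]\label{thm:main}
Suppose that $G$ is simple and noncompact, and let $M=\Gamma\bs G/K$. The following are equivalent.
\begin{itemize}
\item[(a)] $p_i(M)=0$ for every $i>0$.
\item[(b)] $p_1(M)=0$ and $p_2(M)=0$.
\item[(c)] $G$ is locally isomorphic to a complex simple group, or to one of $\SL_n(\R)$, $\SU^*_{2n}$, $\SO_{n,1}$ $(n\ge2)$, or $E_{6(-26)}$.
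\end{itemize}
\end{thm}

\begin{cor}\label{cor:semisimple}
For semisimple $G$, each of {\rm(a)} and {\rm(b)} holds exactly when all the simple factors of $G$ satisfy {\rm(c)}.
\end{cor}

The list in \cite{tshishiku} also names $\SO_{3,3}$ and $\SO_{2,2}$. These are locally isomorphic to $\SL_4(\R)$ and $\SL_2(\R)\times\SL_2(\R)$, so they are covered by the theorem and the corollary, respectively.

\vspace{.1in}
\noindent{\bf Method of proof.} Let $\mf g=\mf k\oplus\mf p$ be the Cartan decomposition of the Lie algebra of $G$, with Cartan involution $\theta$. For $k>0$ define a polynomial on $\mf k$ by
\[T_k(x)=\tr\big((\ad x)^k|_{\mf p}\big).\]

\noindent\underline{Step 1.} By Chern--Weil theory, (a) says that every $T_{2j}$ lies in a certain ideal $J$, and (b) says that $T_2$ and $T_4$ do. This is the classical reduction mentioned above.

\vspace{.05in}
\noindent\underline{Step 2.} Let $\mf g_\C$ be simple. We show that $T_2,T_4\in J$ forces the parity condition
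\begin{equation}\label{eqn:parity}
\boxed{\mu(\al^\vee)\text{ is even for all imaginary roots $\mu,\al$ with $\al$ noncompact.}}
\end{equation}
The terminology is recalled in Section \ref{sec:background}. The idea is to compare $\tr(\theta\circ(\ad x)^k)$ with its image under the reflection in $\al$. If (\ref{eqn:parity}) fails, the differences for $k=2$ and $k=4$ are nonempty sums over roots, and both have to vanish. But at a suitable coroot the two sums agree in all terms except one.

\vspace{.05in}
\noindent\underline{Step 3.} Applied to adjacent simple roots, (\ref{eqn:parity}) leaves only the groups in (c). For those groups, $T_k$ is a multiple of a trace in a representation of $\mf g$, and so it lies in $J$.

\vspace{.1in}
Step 2 is, as far as we know, new. Subtracting from a polynomial its reflection is the operation behind the divided differences of Bernstein--Gelfand--Gelfand \cite{bgg} and Demazure \cite{demazure}. The representations in Step 3 are well known. Outside the complex case they are the ones containing the symmetric cones \cite{fk}, which give $G/K$ a convex projective model (compare \cite{rss}).

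\vspace{.1in}
\noindent{\bf Structure of the paper.} Section \ref{sec:criterion} contains Step 1, and Section \ref{sec:background} collects standard facts about real forms. Step 2 is Section \ref{sec:key}. In Section \ref{sec:classification} we carry out Step 3 and finish the proof.

\section{A criterion for vanishing of Pontryagin classes}\label{sec:criterion}

\subsection{The Chern--Weil homomorphism}
Write $I(\mf g)$ and $I(\mf k)$ for the algebras of real $\ad$-invariant polynomials on $\mf g$ and $\mf k$. Let $J\subset I(\mf k)$ be the ideal generated by the restrictions of the homogeneous elements of $I(\mf g)$ of positive degree. Substituting the $\mf k$-valued $2$-form $(X,Y)\mapsto-[X,Y]$ on $\mf p$ into a polynomial defines the Chern--Weil homomorphism
\[w:I(\mf k)\to(\Lambda\mf p^*)^{\mf k}.\]

\begin{thm}[H. Cartan \cite{cartan}]\label{thm:cartan}
The kernel of $w$ is $J$.
\end{thm}

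The usual statement, valid for every reductive pair, is as follows (see \cite[Ch.~X]{ghv}, or the summary in \cite[\S3]{morita}). Let $P_1,\dots,P_r$ be free homogeneous generators of $I(\mf g)$. Then $H^*(\mf g,\mf k)$ is the cohomology of the Koszul complex $I(\mf k)\otimes\Lambda(u_1,\dots,u_r)$ with $du_j=P_j|_{\mf k}$, and the Chern--Weil homomorphism is induced by the inclusion of $I(\mf k)$. The coboundaries lying in $I(\mf k)$ are exactly the elements of $J$. In our situation $[\mf p,\mf p]\subset\mf k$, so $H^*(\mf g,\mf k)=(\Lambda\mf p^*)^{\mf k}$, which gives the form stated above.

\subsection{Pontryagin forms}

\begin{lem}\label{lem:criterion}
The classes $p_1(M),\dots,p_m(M)$ all vanish if and only if $T_2,T_4,\dots,T_{2m}$ all lie in $J$.
\end{lem}

\begin{proof}
We may use real coefficients. Let $R$ be the curvature of $M$. By Chern--Weil theory and Newton's identities, $p_1(M),\dots,p_m(M)$ vanish if and only if the forms $\tr(R^{2j})$ are exact for $1\le j\le m$. These forms are parallel, hence harmonic. As $M$ is closed, such a form is exact if and only if it is zero, and this can be tested at one point. At the base point of $G/K$ we have $R(X,Y)=-\ad[X,Y]|_{\mf p}$, so that $\tr(R^{2j})=w(T_{2j})$ there. Now apply Theorem \ref{thm:cartan}.
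\end{proof}

\section{Real forms, imaginary roots, and Vogan diagrams}\label{sec:background}

A real simple Lie algebra either is complex or has simple complexification. In this section and the next, $\mf g_\C$ is simple. We extend $\theta$ and all polynomials to the complexifications. A reference for this section is \cite[Ch.~VI]{knapp}.

\subsection{Imaginary roots}
Let $\mf t\subset\mf k$ be a maximal abelian subalgebra. Its centralizer $\mf h$ in $\mf g$ is a $\theta$-stable Cartan subalgebra with $\mf h\cap\mf k=\mf t$, and $\theta$ permutes the root spaces $\mf g_\mu$ of $(\mf g_\C,\mf h_\C)$. A root fixed by $\theta$ is called \emph{imaginary}. Let $\Phi$ be the set of imaginary roots. For $\mu\in\Phi$, the involution $\theta$ acts on the line $\mf g_\mu$ by a sign $\ep(\mu)$. The root $\mu$ is \emph{compact} if $\ep(\mu)=1$ and \emph{noncompact} if $\ep(\mu)=-1$.

For $\al\in\Phi$, the coroot $\al^\vee$ is fixed by $\theta$, so it lies in $\mf t_\C$, and the reflection $s_\al$ preserves $\mf t_\C$ and $\Phi$. For $\mu,\al\in\Phi$ we have
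\begin{equation}\label{eqn:signs}
\ep(-\mu)=\ep(\mu),\qquad \ep(s_\al\mu)=\ep(\al)^{\mu(\al^\vee)}\,\ep(\mu).
\end{equation}
The first identity holds because $[\mf g_\mu,\mf g_{-\mu}]=\C\mu^\vee$. The second holds because $\mf g_{s_\al\mu}$ is obtained from $\mf g_\mu$ by bracketing $|\mu(\al^\vee)|$ times with one of $\mf g_{\pm\al}$.

\subsection{Vogan diagrams}\label{sec:vogan}
The simple roots can be chosen so that $\theta$ permutes them. The resulting \emph{Vogan diagram} of $\mf g$ is the Dynkin diagram together with this involution, with those fixed vertices painted that are noncompact. It determines $\mf g$ up to isomorphism \cite[Theorem~6.74]{knapp}. The diagram with trivial involution and no painted vertex belongs to the compact form. We also need to recognize the following diagrams \cite[\S VI.10]{knapp}, where $B_1$ means $A_1$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
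\begin{tabular}{c|c|c|c}
type & involution & painted vertices & $\mf g$\\\hline
$B_n$, $n\ge1$ & trivial & the short simple root & $\mf{so}_{2n,1}$\\
$A_n$, $n\ge2$ & nontrivial & any & $\mf{sl}_{n+1}(\R)$ or $\mf{su}^*_{n+1}$\\
$D_n$, $n\ge4$ & nontrivial & none & $\mf{so}_{2n-1,1}$\\
$E_6$ & nontrivial & none & $\mf e_{6(-26)}$
\end{tabular}
\end{center}

\section{Computing with one reflection}\label{sec:key}

\begin{prop}\label{prop:key}
If $\mf g_\C$ is simple and $T_2,T_4\in J$, then {\rm(\ref{eqn:parity})} holds.
\end{prop}

\begin{proof}
Suppose that $\al\in\Phi$ is noncompact and that $\mu(\al^\vee)$ is odd for some $\mu\in\Phi$. For any such $\mu$, one of the roots $\mu,s_\al\mu$ is compact and the other is noncompact, by (\ref{eqn:signs}). In particular there is a compact root, so $\mf k$ is not abelian.

We may assume that $\pm1$ are the only odd values taken by $\Phi$ on $\al^\vee$. Indeed, if $\mu(\al^\vee)=\pm3$, let $\gamma$ be the noncompact one of $\mu,s_\al\mu$. Then $\gamma$ is long and $\al(\gamma^\vee)=\pm1$, so we can use $\gamma$ in place of $\al$. Thus the set
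\[A=\{\mu\in\Phi:\mu(\al^\vee)=1\}\]
is nonempty, and $s=s_\al$ changes the sign $\ep$ exactly on $A\sqcup(-A)$. Define polynomials on $\mf t_\C$ by
\[h_k=\sum_{\mu\in A}\ep(\mu)\,\mu^k.\]
We will show that $h_2=h_4=0$, and then that this is impossible.

\vspace{.05in}
\noindent\underline{The ideal $J$ in degrees $2$ and $4$.} Let $Q(x)=\tr\big((\ad x)^2\big)$ be the Killing form of $\mf g$, restricted to $\mf k$, where it is negative definite. Since $\mf g_\C$ is simple, $I(\mf g)$ is zero in degree $1$ and is spanned by the Killing form in degree $2$. So the elements of $J$ of degree $2$ are the multiples of $Q$. In particular the Killing form of $\mf k$, which is $Q-T_2$, is a multiple of $Q$. It is nonzero because $\mf k$ is compact and not abelian. Hence $\mf k$ is semisimple, and $I(\mf k)$ is also zero in degree $1$. Therefore every element of $J$ of degree $4$ has the form
\begin{equation}\label{eqn:quartic}
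P|_{\mf k}+Q\,a,\qquad P\in I(\mf g),\quad a\in I(\mf k).
\end{equation}

\vspace{.05in}
\noindent\underline{Reflecting.} For $k=2,4$, the polynomial
\[F_k(x)=\tr\big(\theta\circ(\ad x)^k\big)=\tr\big((\ad x)^k\big)-2T_k(x)\]
on $\mf k$ lies in $J$. If $x\in\mf t_\C$, then $\ad x$ kills $\mf h_\C$, and the root spaces moved by $\theta$ contribute nothing to the first trace. So on $\mf t_\C$ we have $F_k=\sum_{\mu\in\Phi}\ep(\mu)\mu^k$, and
\[F_k-F_k\circ s=\sum_{\mu\in\Phi}\big(\ep(\mu)-\ep(s\mu)\big)\mu^k=4h_k.\]
Elements of $I(\mf g)$ are Weyl group invariant on $\mf h_\C$, so their restrictions to $\mf t_\C$ are fixed by $s$. Since $F_2$ is a multiple of $Q$ and $F_4$ has the form (\ref{eqn:quartic}), we conclude that
\[h_2=0\qquad\text{and}\qquad 4h_4=Q\cdot(a-a\circ s).\]
Now fix $x\in\mf t_\C$. By the definition of $A$,
\[\frac{d^2}{dt^2}\,h_4(x+t\al^\vee)=12\,h_2(x+t\al^\vee)=0.\]
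Thus $h_4(x+t\al^\vee)$ has degree at most $1$ in $t$. It is also divisible by $Q(x+t\al^\vee)$, which has degree $2$ in $t$ because $Q(\al^\vee)\neq0$. Hence $h_4=0$.

\vspace{.05in}
\noindent\underline{Evaluating at a coroot.} Choose $\beta\in A$ of greatest length. Any other $\mu\in A$ is no longer than $\beta$ and is not proportional to $\beta$. So $\mu(\beta^\vee)\in\{0,\pm1\}$ by the Cauchy--Schwarz inequality, and $\mu(\beta^\vee)^4=\mu(\beta^\vee)^2$. It follows that
\[0=h_4(\beta^\vee)-h_2(\beta^\vee)=(2^4-2^2)\,\ep(\beta)=\pm12,\]
a contradiction.
\end{proof}

\begin{rmk}
For an illustration take $\mf g=\mf{so}_{4,4}$, whose compact roots are $\pm x_1\pm x_2$ and $\pm x_3\pm x_4$, and take $\al=x_1-x_3$. Then $h_2=0$, while $h_4=12(x_1^2-x_3^2)(x_2^2-x_4^2)$ is not divisible by $Q$. This agrees with the result of \cite{tshishiku} that $p_1(M)=0$ and $p_2(M)\neq0$ in this case.
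\end{rmk}

\section{The classification}\label{sec:classification}

\subsection{Necessity of condition (c)}

\begin{prop}\label{prop:necessary}
Let $G$ be simple and noncompact. If $T_2,T_4\in J$, then $G$ satisfies {\rm(c)}.
\end{prop}

\begin{proof}
We may assume that $\mf g$ is not complex, so (\ref{eqn:parity}) holds by Proposition \ref{prop:key}. Suppose that a painted vertex $\al$ of the Vogan diagram is adjacent to a fixed vertex $\mu$. Then $\mu(\al^\vee)=-2$. In other words, the edge is double and $\al$ is its short end.

If the involution is trivial, some vertex is painted, since $\mf g$ is noncompact. A connected Dynkin diagram has at most one double edge, so a painted vertex is either isolated, or a terminal vertex at the short end of a double edge. Thus the type is $B_n$ with $n\ge1$, and only the short simple root is painted.

If the involution is nontrivial, the type is $A_n$ $(n\ge2)$, $D_n$ $(n\ge4)$, or $E_6$. In the last two types each fixed vertex is joined to another fixed vertex by a single edge, so none is painted.

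In every case the diagram appears in the table of Section \ref{sec:vogan}.
\end{proof}

\subsection{Sufficiency of condition (c)}

\begin{prop}\label{prop:sufficient}
If $G$ satisfies {\rm(c)}, then $T_k\in J$ for all $k>0$.
\end{prop}

\begin{proof}
For any real representation $V$ of $\mf g$, the polynomial $x\mapsto\tr_V(x^k)$ on $\mf k$ lies in $J$. If $\mf g$ is complex, take $V=\mf g$. Since $\mf p=i\mf k$, we have $V\simeq\mf p\oplus\mf p$ as a representation of $\mf k$, and the polynomial is $2T_k$. In the other cases there is a $V$ that restricts to $\mf p\oplus\R$, with $\R$ trivial, so that the polynomial is $T_k$.
\begin{itemize}
\item For $\mf{so}_{n,1}$, take the standard representation $\R^{n+1}$.
\item For $\mf{sl}_n(\R)$ and $\mf{su}^*_{2n}=\mf{sl}_n(\mathbb H)$, take the Hermitian $n\times n$ matrices over $\R$ or $\mathbb H$, with $x\cdot v=xv+vx^*$. Here $\mf k$ acts by commutators, and $\mf p$ is the space of traceless Hermitian matrices.
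\item For $\mf e_{6(-26)}$, take the Jordan algebra $V$ of Hermitian $3\times3$ octonion matrices. Here $\mf k$ consists of the derivations $D$ of $V$, and $\mf p$ consists of the multiplications $L_v$ by traceless elements $v$ \cite[Chs.~III and V]{fk}. The identity $[D,L_v]=L_{Dv}$ shows that $V\simeq\mf p\oplus\R$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). In view of Lemma \ref{lem:criterion}, Proposition \ref{prop:necessary} shows that (b) implies (c), and Proposition \ref{prop:sufficient} shows that (c) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:semisimple}]
Write $\mf g$ as a sum of simple ideals $\mf k_i\oplus\mf p_i$. Then $w(T_k)$ is the sum of the corresponding forms for these ideals, which lie in the independent subspaces $\Lambda^{2k}\mf p_i^*$ of $\Lambda^{2k}\mf p^*$. By Theorem \ref{thm:cartan}, the condition $T_k\in J$ therefore holds for $\mf g$ if and only if it holds for every simple ideal. Now apply Lemma \ref{lem:criterion} and Propositions \ref{prop:necessary} and \ref{prop:sufficient}.
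\end{proof}

\end{document}
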